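\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title[Small sets containing every pattern]{Small sets containing every pattern,\\ by Baire's theorem with a parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Molter and Yavicoli: for every dimension function $h$, some perfect subset of the line has zero $h$-Hausdorff measure and contains every finite polynomial pattern.

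The same argument proves their general theorems on preimages and images in $\R^N$, under weaker hypotheses. It uses no sequence of scales and no counting of cubes. The set is extracted from a dense $G_\delta$ set of measure zero by running the proof of Baire's theorem with a compact parameter.

We also recover their results on countable intersections and extend them to polynomials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the integers, size forces structure. A set of positive density contains long arithmetic progressions, by Szemer\'edi's theorem \cite{Sz}, and many polynomial configurations, by the theorem of Bergelson and Leibman \cite{BL}.

On the line, positive Lebesgue measure plays a similar role, but Hausdorff dimension does not. Keleti \cite{Ke} found sets of dimension one with no similar copy of a prescribed triple. Conversely, very small closed sets can be rich in patterns. For any dimension function $h$, Davies, Marstrand and Taylor \cite{DMT} built a closed set $E\subseteq\R$ with $\cH^h(E)=0$ such that any finitely many invertible affine images of $E$ have a common point. Keleti, Nagy and Shmerkin \cite[Proposition 3.1]{KNS} obtained a closed set of dimension zero in $\R^N$ with this intersection property.

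Molter and Yavicoli \cite{MY} went beyond affine maps. They proved that there is a perfect set $E\subseteq \R$ with $\cH^h(E)=0$ such that
\[
P_1^{-1}(E)\cap\dots\cap P_n^{-1}(E)\neq\emptyset
\]
for all non-constant polynomials $P_1,\dots,P_n$. They derived this from a theorem on families of functions in $\R^N$ that become bilipschitz after one of countably many changes of variable. They also treated images and countable intersections.

The proofs in \cite{KNS} and \cite{MY} follow a scheme that goes back to \cite{DMT}, as does Yang's simplified treatment of a special case \cite[Appendix]{Ya}. One chooses rapidly decreasing scales and a periodic array of cubes at each scale, and shares the scales out among the functions. One then fits images of cubes inside one another, and counts cubes to bound the measure.

In this paper we dispense with that scheme. Both \cite{KNS} and \cite{MY} point out that the problem is easy if $E$ may be a $G_\delta$ set, since a dense $G_\delta$ set of measure zero will do. We show that the easy solution already contains the hard one. If the patterns range over a compact family, then taking a finite subcover at each step of the proof of Baire's theorem gives a \emph{compact} subset that still contains them all (Lemma \ref{baire} and Corollary \ref{compact}). It remains to take a union of such sets escaping to infinity. The price is that $E$ is less explicit than in \cite{MY}.

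In this way we prove the general theorems of \cite{MY} for images and preimages (Theorems \ref{images} and \ref{preimages}) and the theorem on polynomials (Theorem \ref{poly}). The last of these is proved directly, and a reader interested only in it can pass from Corollary \ref{compact} to Theorem \ref{poly}.

The same lemma gives the results on countable intersections (Theorems \ref{cimages} and \ref{cpreimages}). It also applies to two cases that were left aside in \cite[Remarks 3.10 and 4.5]{MY}: vector valued polynomials (Remark \ref{vector}) and countable polynomial patterns (Theorem \ref{cpoly}).

Lemma \ref{baire} itself is not new. It is a case of the classical fact that an open continuous surjection from a complete metric space onto a metric space is compact-covering (see \cite[Chapter IX, \S2]{Bo} and \cite{Mi}), and we include the standard proof in full. The closest use of category that we know is by Chang, Cs\"ornyei, H\'era and Keleti \cite{CCHK}. Following K\"orner's approach to Besicovitch sets \cite{Ko}, they obtain small unions of skeletons from typical compact sets with full projection onto a parameter space, and they simplify another construction of \cite{KNS} in this way. From \cite{KNS,MY} we keep the device of sending the pieces to infinity, and from \cite{MY} that of attaching Cantor sets to remove isolated points. No result of these papers is used in the proofs.

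\section{Definitions and notation}

We fix a \emph{dimension function} $h\colon[0,\infty)\to[0,\infty]$. This means that $h$ is non-decreasing and right continuous, and that $h(t)=0$ exactly when $t=0$. The associated Hausdorff measure is
\[
\cH^h(E)=\lim_{\delta\to0}\ \inf\Big\{\sum_i h(\diam A_i):\ E\subseteq\bigcup_i A_i,\ \diam A_i\le\delta\Big\},
\]
and we call $E$ \emph{null} if $\cH^h(E)=0$.

We write $B(x,a)$ for an open ball and $\B$ for the closed unit ball of $\R^N$. The letter $X$ stands for either $\B$ or a Euclidean space $\R^d$. Families of continuous functions on $X$ carry the topology of uniform convergence on compact sets. This topology is metrizable and makes $(f,t)\mapsto f(t)$ continuous.

A function $g$ is \emph{$m$-bilipschitz} if $\|x-y\|/m\le\|g(x)-g(y)\|\le m\|x-y\|$ on its domain, and \emph{bilipschitz} if this holds for some $m$. A function is \emph{closed} if it maps closed sets to closed sets. We say that $\phi$ \emph{tends to infinity} if $\|\phi(x)\|\to\infty$ as $\|x\|\to\infty$ in its domain. A continuous function on a closed set that tends to infinity is closed, because $(x_k)$ is bounded whenever $(\phi(x_k))$ converges.

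\begin{definition}
A \emph{pattern} is a family of functions $f_i\colon X\to\R^N$, repetitions allowed. A set $E\subseteq\R^N$ \emph{contains} the pattern if there is $t\in X$ with $f_i(t)\in E$ for all $i$.
\end{definition}

\begin{definition}
A continuous function $f\colon X\to\R^N$ is \emph{admissible} if the image of every non-empty open subset of $X$ has non-empty interior.
\end{definition}

A non-constant polynomial $\R^d\to\R$ is admissible, since it maps each ball onto a non-degenerate interval. A bilipschitz function $\B\to\R^N$ is admissible by invariance of domain, which says that a continuous injection from an open subset of $\R^N$ into $\R^N$ has open image.

\begin{observation}\label{dense}
If $G\subseteq\R^N$ is a dense $G_\delta$ set and $(f_i)$ are countably many admissible functions, then $\bigcap_i f_i^{-1}(G)$ is dense in $X$. Indeed, each $f_i^{-1}(G)$ is a dense $G_\delta$ set, and Baire's theorem applies.
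\end{observation}

Hausdorff measure enters only through the next two routine lemmas.

\begin{lemma}\label{null}
Let $\phi_r\colon\Omega_r\to\R^N$, $r\in\N$, be continuous functions on closed sets $\Omega_r\subseteq\R^N$. There is a dense $G_\delta$ set $G\subseteq\R^N$ such that every $\phi_r(G\cap\Omega_r)$ is null. In particular, there is a null dense $G_\delta$ set.
\end{lemma}

\begin{proof}
Enumerate $\Q^N$ as $(q_i)$, and choose $0<\varepsilon_i\le1/i$ with $h(\varepsilon_i)\le2^{-i}$. Let $V_i$ be an open ball around $q_i$, so small that $\phi_r(V_i\cap\Omega_r)$ is empty or has diameter at most $\varepsilon_i$ for each $r\le i$. Then $G=\bigcap_k\bigcup_{i\ge k}V_i$ is a $G_\delta$ set, dense by Baire's theorem. For $k\ge r$, the sets $\phi_r(V_i\cap\Omega_r)$ with $i\ge k$ cover $\phi_r(G\cap\Omega_r)$. Their diameters are at most $1/k$, and their $h$-sum is at most $2^{1-k}$.
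\end{proof}

\begin{lemma}\label{perfect}
Every non-empty closed null set $F\subseteq\R^N$ lies in a perfect null set.
\end{lemma}

\begin{proof}
Every dense $G_\delta$ subset of $\R^N$ contains a Cantor set \cite[Theorem 6.2]{Kec}, so there is a null Cantor set $C$. We translate it so that $0\in C$. Let $(x_k)$ be a dense sequence in $F$. The set $\bigcup_k(x_k+C/k)$ is null and has no isolated points. Since $\diam(C/k)\to0$, its closure is its union with $F$. This closure is the required set.
\end{proof}

\section{Finite patterns and finite intersections}

\subsection{Compact sets containing a compact family of patterns}

Call a set $S\subseteq Y\times X$ \emph{full} if all its sections $S_y=\{t\in X:(y,t)\in S\}$, $y\in Y$, are non-empty. All our results rest on the following lemma.

\begin{lemma}\label{baire}
Let $Y$ be a compact metric space. Let $U\subseteq Y\times X$ be open and full, and let $W\subseteq Y\times X$ be a $G_\delta$ set whose sections are all dense in $X$. Then $U\cap W$ contains a full compact set.
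\end{lemma}

\begin{proof}
Write $W=\bigcap_{k\ge1}W_k$ with $W_k$ open, and put $U_0=U$. Suppose that $U_{k-1}$ is open and full. Then so is $U_{k-1}\cap W_k$, because $W_k$ has dense sections. Each point of $U_{k-1}\cap W_k$ has an open neighbourhood whose closure is a compact subset of $U_{k-1}\cap W_k$. The projections of these neighbourhoods form an open cover of $Y$, so finitely many of the neighbourhoods have a full union $U_k$. Thus $\overline{U_k}$ is compact and
\[
\overline{U_k}\subseteq U_{k-1}\cap W_k .
\]
The compact set $Z=\bigcap_{k\ge1}\overline{U_k}$ lies in $U\cap W$. Each section of $Z$ is a decreasing intersection of non-empty compact sets, so $Z$ is full.
\end{proof}

\begin{corollary}\label{compact}
Let $\cC$ be a compact family of admissible functions $X\to\R^N$, let $m\in\N$, and let $G\subseteq\R^N$ be a dense $G_\delta$ set. If an open set $O\subseteq\R^N$ contains every pattern of $m$ functions from $\cC$, then so does some compact set $K\subseteq O\cap G$.
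\end{corollary}

\begin{proof}
Take $Y=\cC^m$ and
\begin{align*}
U&=\{(f_1,\dots,f_m,t): f_i(t)\in O\text{ for all }i\},\\
W&=\{(f_1,\dots,f_m,t): f_i(t)\in G\text{ for all }i\}.
\end{align*}
The set $U$ is open, and it is full by hypothesis. The set $W$ is $G_\delta$, and it has dense sections by Observation \ref{dense}. Let $Z\subseteq U\cap W$ be full and compact, and put
$K=\bigcup_{i\le m}\{f_i(t):(f_1,\dots,f_m,t)\in Z\}$.
\end{proof}

\subsection{Small perfect sets whose images intersect}

The theorems for images and for preimages are both instances of one statement.

\begin{proposition}\label{main}
Let $\phi_r\colon\Omega_r\to\R^N$, $r\in\N$, be continuous functions on closed sets $\Omega_r\subseteq\R^N$, each tending to infinity. There are a perfect null set $E\subseteq\R^N$ and numbers $a_m>0$ with the following property. If $n,r_1,\dots,r_n\le m$ and
\[
g_i\colon\B\to\Omega_{r_i}\setminus B(0,a_m),\qquad 1\le i\le n,
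\]
are $m$-bilipschitz, then $E$ contains the pattern $(\phi_{r_i}\circ g_i)_{i\le n}$.
\end{proposition}

\begin{proof}
Lemma \ref{null}, applied to the functions $x\mapsto\phi_r(x+z)$ with $r\in\N$ and $z\in\Z^N$, gives a dense $G_\delta$ set $G$ such that every $\phi_r\big((G+\Z^N)\cap\Omega_r\big)$ is null.

The $m$-bilipschitz functions $g\colon\B\to\R^N$ with $g(0)\in[0,1]^N$ form a compact family, by the Arzel\`a--Ascoli theorem. By Corollary \ref{compact} with $O=\R^N$, some compact set $K_m\subseteq G$ contains every pattern of $m$ functions from this family. Any $m$-bilipschitz function on $\B$ is an integer translate of a member of the family. Hence the closed set $F_m=K_m+\Z^N$ contains every pattern of at most $m$ functions on $\B$ that are $m$-bilipschitz.

Choose $a_m$ so that $\|\phi_r(x)\|\ge m$ whenever $r\le m$, $x\in\Omega_r$ and $\|x\|\ge a_m$. The set
\[
E_m=\bigcup_{r\le m}\phi_r\big((F_m\cap\Omega_r)\setminus B(0,a_m)\big)
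\]
is closed, null and disjoint from $B(0,m)$. So $\bigcup_mE_m$ is closed and null, and by Lemma \ref{perfect} it lies in a perfect null set $E$. Given $g_1,\dots,g_n$ as in the statement, there is $t\in\B$ with $g_i(t)\in F_m$ for all $i$. Then $\phi_{r_i}(g_i(t))\in E_m\subseteq E$ for all $i$.
\end{proof}

\begin{theorem}\label{images}
Let $\cF$ be a family of functions from $\R^N$ to $\R^N$. Let $\psi_r\colon\Omega_r\to\R^N$, $r\in\N$, be continuous functions on closed sets $\Omega_r\subseteq\R^N$, each tending to infinity. Assume that:
\begin{itemize}
\item each $f\in\cF$ has an index $r(f)$ such that $u_f=f\circ\psi_{r(f)}$ is bilipschitz on $\Omega_{r(f)}$;
\item for all $a>0$ and $f_1,\dots,f_n\in\cF$, the set $\bigcap_{i}u_{f_i}\big(\Omega_{r(f_i)}\setminus B(0,a)\big)$ contains a closed ball of radius one.
\end{itemize}
Then there is a perfect set $E\subseteq\R^N$ with $\cH^h(E)=0$ such that $\bigcap_{i=1}^nf_i(E)\ne\emptyset$ for all $f_1,\dots,f_n\in\cF$.
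\end{theorem}

\begin{proof}
Apply Proposition \ref{main} with $\phi_r=\psi_r$. Given $f_1,\dots,f_n$, take $m\ge n$ so large that $r(f_i)\le m$ and $u_{f_i}$ is $m$-bilipschitz for every $i$. Let $t_0+\B$ be the ball given by the hypothesis for $a=a_m$, and put $g_i(t)=u_{f_i}^{-1}(t_0+t)$. The proposition gives $t\in\B$ with $\psi_{r(f_i)}(g_i(t))\in E$ for all $i$. Applying $f_i$, we get $t_0+t\in f_i(E)$ for all $i$.
\end{proof}

\subsection{Small perfect sets containing every finite pattern}

\begin{theorem}\label{preimages}
Let $\cF$ be a family of functions from $\R^N$ to $\R^N$. Let $\psi_r\colon\Omega_r\to\R^N$, $r\in\N$, be injective, closed, continuous functions on closed sets $\Omega_r\subseteq\R^N$, whose inverses tend to infinity. Assume that:
\begin{itemize}
\item each $f\in\cF$ has an index $r(f)$ and a set $D_f\subseteq\R^N$ such that $v_f=\psi_{r(f)}\circ f|_{D_f}$ is well defined and bilipschitz;
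\item for all $a>0$ and $f_1,\dots,f_n\in\cF$, the set $\bigcap_iv_{f_i}^{-1}\big(\R^N\setminus B(0,a)\big)$ contains a closed ball of radius one.
\end{itemize}
Then there is a perfect set $E\subseteq\R^N$ with $\cH^h(E)=0$ such that $\bigcap_{i=1}^nf_i^{-1}(E)\ne\emptyset$ for all $f_1,\dots,f_n\in\cF$.
\end{theorem}

\begin{proof}
Since $\psi_r$ is closed, $\phi_r=\psi_r^{-1}$ is continuous and its domain $\psi_r(\Omega_r)$ is closed. Apply Proposition \ref{main} to these functions. Given $f_1,\dots,f_n$, take $m\ge n$ so large that $r(f_i)\le m$ and $v_{f_i}$ is $m$-bilipschitz for every $i$. Let $t_0+\B$ be the ball given by the hypothesis for $a=a_m$, and put $g_i(t)=v_{f_i}(t_0+t)$. The proposition gives $t\in\B$ with $f_i(t_0+t)=\phi_{r(f_i)}(g_i(t))\in E$ for all $i$.
\end{proof}

\begin{remark}
Theorems \ref{images} and \ref{preimages} contain Theorems 3.2 and 3.7 of \cite{MY}. The hypotheses there ask for arbitrarily large balls, and use the sets $((-a,a)^N)^C$ and $((-a,a)^C)^N$, both of which lie in $\R^N\setminus B(0,a)$. They also require the changes of variable to be locally bilipschitz, and $u_f$ or $v_f$ to be non-contractive or non-expansive, respectively. We need neither requirement.
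\end{remark}

For polynomials no change of variable is needed. The next statement covers Theorems 3.8 and 3.9 of \cite{MY}.

\begin{theorem}\label{poly}
Let $d\ge1$. There is a perfect set $E\subseteq\R$ with $\cH^h(E)=0$ such that $\bigcap_{i=1}^nP_i^{-1}(E)\neq\emptyset$ for all non-constant polynomials $P_1,\dots,P_n\colon\R^d\to\R$.
\end{theorem}

\begin{proof}
Let $\cP_m$ be the family of polynomials of degree at most $m$, with coefficients in $[-m,m]$, in which some non-constant monomial has a coefficient of modulus at least $1/m$. These families are compact and increasing, and their union consists of all non-constant polynomials.

The open set $O_m=\{x:|x|>m\}$ contains every finite pattern of non-constant polynomials $P_i$. To see this, choose $w\in\R^d$ at which none of their top-degree homogeneous parts vanishes. Then $|P_i(sw)|\to\infty$ as $s\to\infty$, for each $i$.

Let $G\subseteq\R$ be a null dense $G_\delta$ set. By Corollary \ref{compact}, some compact set $K_m\subseteq O_m\cap G$ contains every pattern of $m$ polynomials from $\cP_m$. The union $\bigcup_mK_m$ is closed because $K_m\subseteq O_m$, and null because it lies in $G$. It contains every finite pattern of non-constant polynomials. Lemma \ref{perfect} completes the proof.
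\end{proof}

\begin{remark}\label{vector}
The theorem also holds, with $E\subseteq\R^N$, for the polynomial maps $\R^d\to\R^N$ whose derivative has rank $N$ at some point. Some $N\times N$ minor of the derivative of such a map is a non-zero polynomial. It is therefore non-zero somewhere in each ball, and the map is admissible by the inverse function theorem. Define $\cP_m$ by the same upper bounds, and by asking that some coefficient of some such minor have modulus at least $1/m$. The rest of the proof is unchanged.

It is not enough to assume that the maps are non-constant. A planar set that meets the range of $(x,y)\mapsto(x,c)$ for every $c\in\R$ projects onto a line, so it is not null for $h(t)=t$.
\end{remark}

\section{Countable patterns and countable intersections}

We now apply Lemma \ref{baire} to an infinite product.

\begin{proposition}\label{countable}
Let $\cC_1\subseteq\cC_2\subseteq\cdots$ be non-empty compact families of admissible functions $X\to\R^N$. Every dense $G_\delta$ set $G\subseteq\R^N$ has a $\sigma$-compact subset $K$ that contains every countable pattern from $\bigcup_m\cC_m$.
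\end{proposition}

\begin{proof}
Take $Y=\prod_m\cC_m$, $U=Y\times X$ and $W=\{((g_m),t):g_m(t)\in G\text{ for all }m\}$. The set $W$ is $G_\delta$, and it has dense sections by Observation \ref{dense}. Let $Z\subseteq W$ be full and compact, and put $K=\bigcup_j\{g_j(t):((g_m),t)\in Z\}$. Given $f_1,f_2,\ldots\in\bigcup_m\cC_m$, choose $m_1<m_2<\cdots$ with $f_i\in\cC_{m_i}$. Some point of $Y$ has $g_{m_i}=f_i$ for all $i$. Any $t$ in the section of $Z$ over that point satisfies $f_i(t)\in K$ for all $i$.
\end{proof}

In particular, let $\cC_m$ consist of the $m$-bilipschitz functions $g\colon\B\to\R^N$ with $\|g(0)\|\le m$. We obtain a $\sigma$-compact set $K(G)\subseteq G$ that contains every countable pattern of bilipschitz functions on $\B$.

Isolated points are now easy to remove. If $E$ is a null $F_\sigma$ set, then $E+\Q^N$ is a null $F_\sigma$ set that contains $E$ and has no isolated points. The proofs below omit this last step.

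\subsection{Small $F_\sigma$ sets whose images intersect}

The following statement contains \cite[Theorem 4.1]{MY}. We need no common bound on the bilipschitz constants.

\begin{theorem}\label{cimages}
Let $\cF$ be a family of functions from $\R^N$ to $\R^N$, and let $\psi_r\colon\Omega_r\to\R^N$, $r\in\N$, be continuous functions on closed subsets of $\R^N$. Assume that:
\begin{itemize}
\item each $f\in\cF$ has an index $r(f)$ such that $u_f=f\circ\psi_{r(f)}$ is bilipschitz on $\Omega_{r(f)}$;
\item for every countable family $(f_i)$ in $\cF$, the set $\bigcap_iu_{f_i}(\Omega_{r(f_i)})$ contains a ball.
\end{itemize}
Then there is a null $F_\sigma$ set $E\subseteq\R^N$ without isolated points such that $\bigcap_if_i(E)\ne\emptyset$ for every countable family $(f_i)$ in $\cF$.
\end{theorem}

\begin{proof}
Take $G$ from Lemma \ref{null} with $\phi_r=\psi_r$. Then $E=\bigcup_r\psi_r(K(G)\cap\Omega_r)$ is null and $\sigma$-compact. Given $(f_i)$, let $t_0+\rho\B$ be a ball as in the hypothesis. There is $t\in\B$ with $u_{f_i}^{-1}(t_0+\rho t)\in K(G)$ for all $i$, and then $t_0+\rho t\in\bigcap_if_i(E)$.
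\end{proof}

\subsection{Small $F_\sigma$ sets containing every countable pattern}

The corresponding statement for preimages contains \cite[Theorem 4.4]{MY}.

\begin{theorem}\label{cpreimages}
Let $\cF$ be a family of functions $D\to\R^N$, where $D\subseteq\R^N$ contains a ball. Let $\psi_r\colon\Omega_r\to\R^N$, $r\in\N$, be injective, closed, continuous functions on closed subsets of $\R^N$. Assume that each $f\in\cF$ has an index $r(f)$ such that $\psi_{r(f)}\circ f$ is well defined and bilipschitz on $D$. Then there is a null $F_\sigma$ set $E\subseteq\R^N$ without isolated points such that $\bigcap_if_i^{-1}(E)\ne\emptyset$ for every countable family $(f_i)$ in $\cF$.
\end{theorem}

\begin{proof}
Take $G$ from Lemma \ref{null} with $\phi_r=\psi_r^{-1}$. Then $E=\bigcup_r\psi_r^{-1}(K(G))$ is null and $\sigma$-compact. Fix a ball $t_0+\rho\B\subseteq D$. Given $(f_i)$, there is $t\in\B$ with $\psi_{r(f_i)}(f_i(t_0+\rho t))\in K(G)$ for all $i$, and then $f_i(t_0+\rho t)\in E$ for all $i$.
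\end{proof}

Proposition \ref{countable} does not require injectivity, so it applies to polynomials as well.

\begin{theorem}\label{cpoly}
Let $d\ge1$. There is a null $F_\sigma$ set $E\subseteq\R$ without isolated points that contains every countable pattern of non-constant polynomials $\R^d\to\R$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{countable} to a null dense $G_\delta$ set and to the families $\cP_m$ from the proof of Theorem \ref{poly}.
\end{proof}

\end{document}
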